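\documentclass[notitlepage]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{abstract}
\usepackage{hyperref}

\title{The Span of a Network and Random Vertex Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{onecolabstract}
The span of a graph measures how cheaply the boundary of a connected set with connected complement can be joined by a tree. Bagchi, Bhargava, Chaudhary, Eppstein and Scheideler introduced it in order to study expansion under random vertex faults, and conjectured that the butterfly, shuffle-exchange and de Bruijn networks have bounded span. We prove their conjecture. They also asked whether the exponential dependence of the fault probability on the span $\sigma$ can be improved. We show that every edge of an $N$-vertex graph lies in at most $(C\sigma\log^2N)^k$ minimal cuts of size $k$. For bounded degrees, and under a condition on small cuts which cannot be omitted, this gives a dependence polynomial in $\sigma\log N$. Finally, we show that at a small constant fault probability the above networks typically retain almost all of their vertices and almost all of their expansion.
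\end{onecolabstract}

\section{Introduction and Main Results}
How much of a communication network remains usable when its processors fail at random? This is a question about site percolation: each vertex of a graph $G$ is declared \textit{faulty} independently with probability $p$, and the faulty vertices are deleted. It has been studied at length for the bounded-degree relatives of the hypercube (see~\cite{Leighton} for background on these networks). For the butterfly, Karlin, Nelson and Tamaki~\cite{KNT} studied the appearance of a linear-sized component, Cole, Maggs and Sitaraman~\cite{CMS} showed that linearly many vertices can still route any permutation in logarithmic time, and Leighton, Maggs and Sitaraman~\cite{LMS} studied emulation of the fault-free network.

In 2004, Bagchi, Bhargava, Chaudhary, Eppstein and Scheideler~\cite{BBCES} asked when the surviving graph contains a large subgraph which expands about as well as $G$. Let $G=(V,E)$ be a connected graph on $N$ vertices. For $U\subseteq V$, let $\partial U$ be the set of edges between $U$ and $V\setminus U$, and let $\Gamma(U)$ be the set of vertices outside $U$ with a neighbour in $U$. The \textit{edge expansion} of $G$ is
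$$\alpha(G)=\min_{1\le |U|\le N/2}\frac{|\partial U|}{|U|}.$$
They observed that the expansion itself says little about resilience to random faults, and proposed another parameter. Call $U$ \textit{compact} if both $U$ and $V\setminus U$ are non-empty and induce connected subgraphs. In this case $\partial U$ is a \textit{bond}, that is, a minimal non-empty cut, and $U$ and $V\setminus U$ are its \textit{sides}. Let $P(U)$ be a smallest tree in $G$ containing $\Gamma(U)$; it may use vertices of both sides. The \textit{span} of $G$ is
$$\sigma(G)=\max_{U\text{ compact}}\frac{|V(P(U))|}{|\Gamma(U)|}.$$

It was shown in~\cite{BBCES} that meshes have bounded span, and the paper closes with two problems. The first is the conjecture that the butterfly, shuffle-exchange and de Bruijn networks have span $O(1)$. The second concerns their bound on the tolerable fault probability, which is of order $\Delta^{-4\sigma}$ for maximum degree $\Delta$ and span $\sigma$. They note that it is of no use once the span exceeds $\log N$, and ask for a better dependence or a better parameter. We are not aware of later progress on either problem. Here we prove the conjecture, and obtain a polynomial dependence in the range they single out.

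It will be convenient to describe all the networks together. Let $Y$ be a connected, locally finite graph with at least one edge. The \textit{lamplighter graphs} $\Lambda_V(Y)$ and $\Lambda_E(Y)$ have as vertices the pairs $(f,y)$, where $y\in V(Y)$ is the position of a \textit{head}, and $f$ is a finitely supported $0/1$-valued function on a set of \textit{cells}.
\begin{itemize}
\item In $\Lambda_V(Y)$ the cells are the vertices of $Y$. An edge either moves the head to a neighbouring vertex, or flips the cell under the head.
\item In $\Lambda_E(Y)$ the cells are the edges of $Y$. An edge moves the head along an edge of $Y$, and may or may not flip that cell.
\end{itemize}
Let $n\ge3$. The \textit{butterfly} is $\Lambda_E(Y)$ for a path $Y$ with $n$ edges. The \textit{wrapped butterfly} is $\Lambda_E(C_n)$, and the \textit{cube-connected cycles} network is $\Lambda_V(C_n)$. The \textit{de Bruijn} and \textit{shuffle-exchange} networks have vertex set $\{0,1\}^n$. In the former, $x_1\cdots x_n$ is joined to $x_2\cdots x_n0$ and to $x_2\cdots x_n1$. In the latter, it is joined to $x_2\cdots x_nx_1$ and to $x_1\cdots x_{n-1}(1-x_n)$. Loops and repeated edges are discarded. We call these five families the \textit{hypercubic networks}. All of them have maximum degree at most $4$.

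Our first result confirms the conjecture.
\paragraph{Theorem 1} \emph{Every hypercubic network has span at most $2508$.}\\

The classical way to connect a minimal cut, due to Babson and Benjamini~\cite{BB} and Tim\'ar~\cite{Timar}, applies when the cycle space is generated by cycles of bounded length. A bond then cannot split into two parts far from each other. This approach is not available here. Tim\'ar~\cite{Timar} showed that the lamplighter graphs over $\mathbb Z$, which describe the local structure of the butterfly, have minimal cuts made of two parts at arbitrarily large distance. We show instead that a part of a bond at distance $r$ from the rest must have exponentially many edges in $r$, which is enough to pay for connecting it. The argument works over every base graph.
\paragraph{Theorem 2} \emph{Let $Y$ be a connected, locally finite graph with at least one edge. Every finite bond $F$ of $\Lambda_V(Y)$ or $\Lambda_E(Y)$ is contained in a connected subgraph with at most $627|F|$ vertices.}\\

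Thus, in Tim\'ar's examples the gaps in a minimal cut can be arbitrarily long, but their average length is bounded. A related phenomenon, that sets which coarsely separate a lamplighter graph have exponential growth, was found by Bensaid, Genevois and Tessera~\cite{BGT}.

We turn to general graphs. The span enters the analysis of~\cite{BBCES} through the number of bonds of size $k$. Counting the trees $P(U)$ bounds this number by $N\Delta^{O(\sigma k)}$. We replace the exponential dependence on $\sigma$ by a linear one, at the cost of a polylogarithmic factor. Notice that the degrees play no role in the statement.
\paragraph{Theorem 3} \emph{Let $G$ be a connected graph with $N\ge2$ vertices and span $\sigma$. For every $k\ge1$, every edge of $G$ lies in at most}
$$\left(24000\,\sigma\log_2^2N\right)^k$$
\emph{bonds of size $k$.}\\

The linear dependence on $\sigma$ cannot be improved. Indeed, replace every edge of a cubic expander by a path of $s$ edges. The resulting graph has span $O(s)$, and a bond of size $k$ in the expander gives $s^{k-1}$ bonds through one edge of the subdivision. We do not know whether the logarithmic factor in Theorem 3 is needed.

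To pass from bonds to percolation, we require that small bonds do not cut off very large sets:
\begin{equation}\label{small}
\text{for every $k$, every bond of size $k$ has a side with at most $L^k$ vertices.}
\end{equation}
If $\alpha(G)\le 1$, then \eqref{small} holds with $L=2/\alpha(G)$, but often a much smaller $L$ will do.
\paragraph{Theorem 4} \emph{Let $0<\epsilon<1$. Let $G$ be a connected graph with $N\ge2$ vertices, maximum degree $\Delta$ and span $\sigma$, which satisfies \eqref{small}. Set}
$$M=\max\Big\{L,\ \min\big\{(2\Delta^2)^{2\sigma},\ 24000\,\sigma\log_2^2N\big\}\Big\},$$
\emph{and let each vertex be faulty independently with probability $p\le\left(\frac{\epsilon^2}{256\Delta M^2}\right)^{4\Delta/\epsilon}$. Then, with probability at least $1-2/N$, there is an induced subgraph $H$ with no faulty vertices such that}
$$|V(H)|\ge(1-\epsilon)N\qquad\text{\emph{and}}\qquad\alpha(H)\ge(1-\epsilon)\alpha(G).$$

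For fixed $\Delta$ and $\epsilon$, the tolerated fault probability is therefore $(\sigma L\log N)^{-O(1)}$. In particular, it is polynomial in $1/\sigma$ when $\sigma\ge\log N$ and $L\le\sigma^{O(1)}$. No more can be expected, since the subdivided expanders above have $\sigma,L=O(s)$ and break into sublinear components at $p=C/s$ for a large constant $C$ (see~\cite{BBCES}).

Some condition such as \eqref{small} is needed, although none appears in the corresponding statement of~\cite{BBCES}. To see this, attach a pendant path with $s$ vertices to every vertex of a cubic expander. The span stays bounded and the expansion is of order $1/s$. Yet, for fixed $p$ and $s$, the largest surviving component typically contains only an $O(1/(ps))$ fraction of the vertices. We therefore give a self-contained proof of Theorem 4.

Finally, we obtain the consequence which motivated the conjecture, with an arbitrarily small loss in both order and expansion.
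\paragraph{Theorem 5} \emph{For every $0<\epsilon<1$ there is $p_0>0$ such that the following holds. Let $G$ be a hypercubic network on $N$ vertices, and let each vertex be faulty independently with probability $p\le p_0$. Then, with probability at least $1-2/N$, there is an induced subgraph with no faulty vertices, at least $(1-\epsilon)N$ vertices, and edge expansion at least $(1-\epsilon)\alpha(G)$.}\\

A \textit{cut} is any set of the form $\partial U$. The distance between two edges is the least distance between an endpoint of one and an endpoint of the other. We make no attempt to optimise the constants.

\section{Auxiliary Lemmas}
\subsection{Bonds and Minimum Cuts}
We use the following standard facts about a connected graph or multigraph (see~\cite{Diestel}). A closed walk traverses a cut an even number of times. We have $\partial(U\triangle U')=\partial U\triangle\partial U'$, and two sets with the same boundary are equal or complementary. Every finite cut is a disjoint union of bonds. In a finite multigraph,
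\begin{equation}\label{submod}
|\partial(X\cap X')|+|\partial(X\cup X')|\le|\partial X|+|\partial X'|.
\end{equation}
For disjoint non-empty vertex sets $A,B$ in a finite multigraph, let
$$\lambda(A,B)=\min\{|\partial X|: A\subseteq X\subseteq V\setminus B\}.$$
Note that $\lambda(A,B)=\lambda(B,A)$, and that $\lambda$ does not decrease when $A$ or $B$ grows. By \eqref{submod}, the minimisers are closed under intersection. We denote the smallest one by $X(A,B)$.

\paragraph{Lemma 2.1} \emph{Let $x\in X(A,B)\setminus A$. Then:
\begin{itemize}
\item[1.] $X(A\cup\{x\},B)=X(A,B)$;
\item[2.] $\lambda(A,B\cup\{x\})>\lambda(A,B)$ and $X(A,B\cup\{x\})\subseteq X(A,B)$.
\end{itemize}}
\begin{proof}
Every minimiser for $(A,B)$ contains $x$, which gives Part 1 and the inequality in Part 2. Let $X=X(A,B)$ and $X'=X(A,B\cup\{x\})$. The set $X\cup X'$ is feasible for $(A,B)$, so $|\partial(X\cup X')|\ge|\partial X|$. By \eqref{submod}, $|\partial(X\cap X')|\le|\partial X'|$. As $X\cap X'$ is feasible for $(A,B\cup\{x\})$, the minimality of $X'$ gives $X'\subseteq X$.
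\end{proof}

\subsection{From Short Closed Walks to Cuts}
In this subsection $G$ is connected and locally finite, and may be infinite. Let $r\ge1$ be an integer and let $\eta>0$. We say that $G$ is \textit{$(r,\eta)$-dispersed} if every vertex $v$ can be given a probability measure $\mu_v$, supported within distance $r$ of $v$, with the following property. Whenever $u$ and $v$ are equal or adjacent, there is a random walk of length at most $r$ (with any distribution) such that
\begin{itemize}
\item its first and last vertices are independent, with laws $\mu_u$ and $\mu_v$; and
\item every fixed edge is traversed with probability at most $\eta$.
\end{itemize}
Every graph is $(r,1)$-dispersed, by taking point masses. An $(r,\eta)$-dispersed graph is also $(r',\eta)$-dispersed for all $r'\ge r$.

The next lemma shows that a small edge set which looks locally like a cut is a cut. Its proof is a majority vote, as in the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}.

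\paragraph{Lemma 2.2} \emph{Let $G$ be $(r,\eta)$-dispersed, and let $F$ be a finite set of edges with $3\eta|F|<1$. Suppose that every closed walk of length at most $3r+1$ traverses $F$ an even number of times. Then $F=\partial Z$ for a set $Z$, every vertex of which is within distance $r$ of an endpoint of an edge of $F$.}
\begin{proof}
For every $v$ and every $a$ within distance $r$ of $v$, fix a shortest path from $v$ to $a$. Let $\pi(v,a)\in\mathbb Z_2$ be the parity of the number of its edges in $F$. Write $q=\eta|F|<1/3$.

Let $u,v$ be equal or adjacent, and let $a,b$ be the ends of the corresponding random walk. Go from $u$ to $a$ by the fixed path, then to $b$ by the random walk, then to $v$ by the fixed path, and then back to $u$. This is a closed walk of length at most $3r+1$. The random walk avoids $F$ with probability at least $1-q$, and in that case
\begin{equation}\label{parity}
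\pi(u,a)+\pi(v,b)=\mathbf 1[uv\in F].
\end{equation}

First take $u=v$. Let $g(v)$ be a most likely value of $\pi(v,a)$ for $a\sim\mu_v$, and let $t\le1/2$ be the probability of the other value. Since $a$ and $b$ are independent, \eqref{parity} gives $t\le2t(1-t)\le q$.

Now let $uv$ be an edge. With probability at least $1-3q>0$, we have $\pi(u,a)=g(u)$ and $\pi(v,b)=g(v)$, and \eqref{parity} holds. Hence $g(u)+g(v)=\mathbf 1[uv\in F]$. Thus $F=\partial Z$ for $Z=\{v:g(v)=1\}$. If $v\in Z$, then some path of length at most $r$ starting at $v$ contains an edge of $F$, as required.
\end{proof}

We can now connect a bond, one distance scale at a time.

\paragraph{Lemma 2.3} \emph{Suppose that $G$ is $(r,\eta_r)$-dispersed for every integer $1\le r\le\operatorname{diam}(G)/2$. Then every finite bond $F$ is contained in a connected subgraph with at most $\left(3+6\sum_r\eta_r\right)|F|$ vertices.}
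\begin{proof}
Let $k=|F|$. For an integer $t\ge0$, link two edges of $F$ if their distance is at most $t$, and let $c_t$ be the number of connected classes so formed. We claim that
\begin{equation}\label{classes}
c_{2r}\le\max\{1,3\eta_rk\}\qquad\text{for }1\le r\le\operatorname{diam}(G)/2.
\end{equation}
Suppose that $c_{2r}\ge2$, and let $F_1$ be one of the classes. Any two edges of a closed walk of length at most $3r+1$ are at distance at most $2r$. Hence such a walk either avoids $F_1$, or meets $F$ only in $F_1$. Since $F$ is a cut, in both cases the walk traverses $F_1$ an even number of times. But $F_1$ is a non-empty proper subset of a bond, so it is not a cut. By Lemma 2.2, $|F_1|\ge1/(3\eta_r)$. This holds for every class, which proves \eqref{classes}.

Consider a minimum spanning tree of the complete graph on the set $F$, with distances as weights. It has exactly $c_t-1$ links of weight greater than $t$. We have $c_0,c_1\le k$, $c_{2r+1}\le c_{2r}$, and $c_t=1$ for $t\ge\operatorname{diam}(G)$. Its total weight is therefore
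$$\sum_{t\ge0}(c_t-1)\le2(k-1)+6k\sum_r\eta_r.$$
Replace each link by a shortest path in $G$, and add the edges of $F$. The resulting subgraph is connected and has at most $3k-2+6k\sum_r\eta_r$ edges, which gives the bound on its order.
\end{proof}

\section{The Span of Hypercubic Networks}
Throughout this section, $G$ is a lamplighter graph, a de Bruijn network or a shuffle-exchange network. We let $m$ be the number of cells, possibly infinite, and we set $m=n$ in the last two cases. The idea is to scramble $h$ cells near the head, and then to move around while always keeping some $h$ cells scrambled.

\paragraph{Lemma 3.1} \emph{The graph $G$ has diameter at most $4m$. For every integer $1\le h\le m$, it is $\left(6h+3,(6h+4)2^{-h}\right)$-dispersed.}
\begin{proof}
We begin with lamplighter graphs. For every $y\in V(Y)$ choose a \textit{window} $I_y$ of $h$ cells. In $\Lambda_V(Y)$ this is the vertex set of a tree containing $y$, and in $\Lambda_E(Y)$ it is the edge set of a connected subgraph containing $y$.

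Starting at $y$, the head can visit the whole window and return in at most $2h$ moves. In $\Lambda_V(Y)$ we allow $h$ further steps for writing, where a step is idle if the cell already holds the desired value. We thus have a \textit{tour} of at most $3h$ steps which overwrites $I_y$ with any prescribed values. The trajectory of the head, and the time at which each cell is overwritten, are fixed in advance and do not depend on the values. If $m$ is finite, we may take $h=m$ and then walk to any position in at most $|V(Y)|-1\le m$ steps. This proves the bound on the diameter.

Let $\mu_{(f,y)}$ be the law of the vertex obtained from $(f,y)$ by replacing the values on $I_y$ with independent uniform bits. It is supported within distance $3h$ of $(f,y)$.

Let $u=(f,y)$ and $v=(g,y')$ be equal or adjacent. Sample $(f^*,y)\sim\mu_u$ and $(g^*,y')\sim\mu_v$ independently. The functions $f^*$ and $g^*$ agree outside $I_y\cup I_{y'}$, except possibly at the cell $yy'$ in the case of $\Lambda_E(Y)$. We walk from $(f^*,y)$ to $(g^*,y')$ as follows.
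\begin{itemize}
\item[1.] Move the head to $y'$ without writing. Then tour $I_{y'}$, writing the values of $g^*$.
\item[2.] Move the head back to $y$ without writing. Then tour $I_y$, writing the values of $g^*$.
\item[3.] Move the head to $y'$. In $\Lambda_E(Y)$, write the value of $g^*$ on the edge traversed.
\end{itemize}
When $y=y'$, the moves between $y$ and $y'$ are omitted. There are at most $6h+3$ steps in all.

At any fixed time in Stage 1, each cell of $I_y$ holds either its $f^*$-value or, if it lies in $I_{y'}$ and has been overwritten, its $g^*$-value. Which of the two it holds depends only on the time. So the cells of $I_y$ hold $h$ independent uniform bits. At any fixed time in Stages 2 and 3, the cells of $I_{y'}$ hold their $g^*$-values, which are again $h$ independent uniform bits. Hence, at each of the at most $6h+4$ times, the walk is at a given vertex with probability at most $2^{-h}$. A union bound shows that a given edge is traversed with probability at most $(6h+4)2^{-h}$.

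It remains to treat the de Bruijn and shuffle-exchange networks. Let $Y=C_n$, with vertex set $\mathbb Z_n$, and give the edge $\{i-1,i\}$ the label $i$. Define
$$\rho(f,i)=f(i+1)f(i+2)\cdots f(i+n)\in\{0,1\}^n.$$
Then $\rho$ maps $\Lambda_E(C_n)$ onto the de Bruijn network, and $\Lambda_V(C_n)$ onto the shuffle-exchange network. In both cases an edge is mapped to an edge or to a single vertex, and every edge of the image is the image of an edge. In particular, the diameter does not increase.

Choose the windows to be rotations of one another. The image of $\mu_u$ under $\rho$ then depends only on $\rho(u)$, and we use it as the measure at $\rho(u)$. Given two equal or adjacent words, lift them to equal or adjacent vertices, and take the image of the walk constructed above. At each fixed time the position of the head is deterministic, and $\rho$ is injective on the vertices with a given head position. So the image is at a given word with probability at most $2^{-h}$, and the same union bound applies.
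\end{proof}

\begin{proof}[\textbf{\textit{Proof of Theorems 1 and 2}}]
For $r\le8$ take $\eta_r=1$. For $9\le r\le\operatorname{diam}(G)/2$, the integer $h=\lfloor(r-3)/6\rfloor$ lies between $1$ and $m$, since $r\le2m$. By Lemma 3.1 we may take $\eta_r=(6h+4)2^{-h}$. Each $h$ arises from at most six values of $r$, so
$$\sum_r\eta_r\le8+6\sum_{h\ge1}(6h+4)2^{-h}=104.$$
By Lemma 2.3, every finite bond $F$ lies in a connected subgraph with at most $627|F|$ vertices. This proves Theorem 2.

Now let $U$ be a compact set in a hypercubic network, and take $F=\partial U$. The subgraph just found contains $\Gamma(U)$, and $|F|\le4|\Gamma(U)|$. A spanning tree of it shows that $|V(P(U))|\le2508|\Gamma(U)|$.
\end{proof}

The same lemmas give condition \eqref{small}.

\paragraph{Lemma 3.2} \emph{There is an absolute constant $L$ for which every hypercubic network satisfies \eqref{small}.}
\begin{proof}
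Let $F$ be a bond of size $k$, and set $h=k+9$. If $h>n$, the whole network has at most $(n+1)2^n\le4^{k+9}$ vertices. Otherwise we may apply Lemma 3.1. Since $3k(6h+4)2^{-h}<1$ for all $k\ge1$, Lemma 2.2 applies to $F$ with $r=6k+57$. The set $Z$ it provides is one of the sides of $F$, and $|Z|\le2k\cdot4^{6k+58}$. Both bounds are at most $L^k$ for a suitable constant $L$.
\end{proof}

\section{The Number of Bonds}
Call a bond \textit{connected} if its edges form a connected subgraph. We first count connected bonds in an arbitrary multigraph, with no assumption on the degrees or on the span. We reconstruct the bond by asking questions, few of which are answered positively. The use of a closest minimum cut to choose the questions comes from the theory of important separators, due to Marx~\cite{Marx} and Chen, Liu and Lu~\cite{CLL}.

\paragraph{Lemma 4.1} \emph{Let $\ell\ge1$ be an integer, and let $G$ be a connected multigraph with at most $2^\ell$ edges. Every edge $e$ lies in at most $(1500\ell^2)^k$ connected bonds of size $k$.}
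\begin{proof}
Fix an endpoint of $e$. Let $F\ni e$ be a connected bond of size $k$, with sides $U$ and $W$, where $U$ contains the fixed endpoint.

\textit{The starting data.} The line graph of $F$ is connected. In it, choose a maximal set $S\ni e$ whose elements are at pairwise distance greater than $2\ell$. Every edge of $F$ is then within distance $2\ell$ of $S$ in the line graph. If $|S|\ge2$, the balls of radius $\ell$ around the elements of $S$ are disjoint, and each has more than $\ell$ elements. So in all cases $|S\setminus\{e\}|\le k/\ell$. We record the edges of $S\setminus\{e\}$, each oriented from $U$ to $W$. The number of possible records is at most
\begin{equation}\label{records}
\sum_{0\le j\le k/\ell}\left(2^{\ell+1}\right)^j\le2\cdot4^k.
\end{equation}

\textit{The reconstruction.} We maintain sets $A\subseteq U$, $B\subseteq W$ and $K\subseteq F$, such that every endpoint of an edge of $K$ lies in $A\cup B$. Initially $K=S$, and $A$ and $B$ are the sets of its endpoints in $U$ and in $W$. These sets only grow. Since $A\subseteq U\subseteq V\setminus B$, at all times $\lambda(A,B)\le k$. All choices below are made according to a fixed ordering of the vertices and edges of $G$.

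An \textit{$A$-phase} has two steps. In it, $X$ always denotes $X(A,B)$ for the current $A$ and $B$.
\begin{itemize}
\item[1.] As long as some $x\in X\setminus A$ is incident to an edge of $\partial X$, take the first such $x$ and ask whether $x\in W$. If so, add $x$ to $B$. If not, add $x$ to $A$.
\item[2.] For every edge of $\partial X\setminus K$, ask whether it lies in $F$. Then add the edges which do to $K$, and add their endpoints outside $X$ to $B$.
\end{itemize}
When Step 1 ends, every edge of $\partial X$ has its endpoint in $X$ inside $A\subseteq U$. Hence the vertices added to $B$ in Step 2 do lie in $W$.

Furthermore, $X\cap W=\emptyset$ when Step 1 ends. Indeed, $W$ induces a connected subgraph and contains the non-empty set $B$, which is disjoint from $X$. If $W$ met $X$, then some edge of $\partial X$ would have both endpoints in $W$, which we have just excluded. It follows that every edge of $F$ with an endpoint in $A$ lies in $\partial X$. After Step 2, all these edges belong to $K$.

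A \textit{$B$-phase} is defined in the same way, with the roles of $(A,U)$ and $(B,W)$ exchanged. A \textit{round} is an $A$-phase followed by a $B$-phase. A round adds to $K$ every edge of $F$ which shares an endpoint with an edge that was in $K$ when the round began. Thus $K=F$ after $2\ell$ rounds, and the record together with the sequence of answers determines $F$.

\textit{Counting the answers.} By Lemma 2.1, a positive answer in Step 1 increases $\lambda(A,B)$. A positive answer in Step 2 increases $|K|$. So there are at most $2k$ positive answers in the entire reconstruction.

Now consider the negative answers in one $A$-phase; a $B$-phase is symmetric. By Lemma 2.1, the set $X$ can only shrink during Step 1. If the answer about $x$ is negative, then $x$ joins $A$, and so it stays in $X$. Therefore an edge of $\partial X$ at $x$ stays in $\partial X$ until the step ends. Different vertices $x$ give different edges, and $|\partial X|\le k$. Hence Step 1 has at most $k$ negative answers. Step 2 has at most $|\partial X|\le k$ questions.

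There are $4\ell$ phases, so there are at most $8\ell k+2k\le10\ell k$ answers. Pad the sequence with negative answers to length $10\ell k$. The number of possible sequences is at most
$$\sum_{j\le2k}\binom{10\ell k}{j}\le(5\mathrm e\ell)^{2k}.$$
Together with \eqref{records}, the number of bonds is at most $2\cdot4^k(5\mathrm e\ell)^{2k}\le(1500\ell^2)^k$.
\end{proof}

We pass to general bonds by random contraction. Counting cuts through the probability that they survive a contraction goes back to Karger and Stein~\cite{KS}; see also the work of Easo, Severo and Tassion~\cite{EST}, who count minimal cutsets by means of percolation.

\begin{proof}[\textbf{\textit{Proof of Theorem 3}}]
Note that $\sigma\ge1$. Keep each edge of $G$ independently with probability $q=\frac1{2\sigma}$, contract all other edges, and delete loops. Call the resulting multigraph $G'$. It has at most $N^2/2\le2^\ell$ edges, where $\ell=\lfloor2\log_2N\rfloor$.

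Fix an edge $e$, and let $F=\partial U$ be a bond of size $k$ containing $e$. The tree $T=P(U)$ has at most $\sigma|\Gamma(U)|\le\sigma k$ edges. It contains an endpoint of every edge of $F$, so $F\cup T$ is connected. Let $\mathcal E_F$ be the event that all the edges of $F$ are kept and all the edges of $T$ outside $F$ are contracted. By Bernoulli's inequality, $(1-q)^\sigma\ge1/2$, and so
$$\mathbb P[\mathcal E_F]\ge q^k(1-q)^{\sigma k}\ge(4\sigma)^{-k}.$$
On $\mathcal E_F$, every contracted edge lies within one side of $F$, so $F$ is a bond of $G'$. It is a connected bond, since it is what remains of $F\cup T$. By Lemma 4.1, at most $(1500\ell^2)^k$ of the events $\mathcal E_F$ can hold at the same time. Taking expectations, the number of bonds $F$ is at most
$$(4\sigma)^k(1500\ell^2)^k\le\left(24000\,\sigma\log_2^2N\right)^k.\qedhere$$
\end{proof}

For small span we will use the counting argument of~\cite{BBCES}, which we include for completeness.

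\paragraph{Lemma 4.2} \emph{In a connected graph with maximum degree $\Delta$ and span $\sigma$, every edge $e$ lies in at most $(2\Delta^2)^{2\sigma k}$ bonds of size $k$.}
\begin{proof}
Let $t=\lfloor2\sigma k\rfloor$. As above, such a bond lies in a connected subgraph with at most $t$ edges. This subgraph is the trace of a walk of length exactly $2t$ from a fixed endpoint of $e$. There are at most $\Delta^{2t}$ such walks, and at most $2^t$ ways to select the bond from the subgraph.
\end{proof}

\section{Expansion after Random Faults}
We first show that the bonds which lose many edges enclose few vertices in total. We then remove a poorly expanding set, following the pruning method of~\cite{BBCES}.

\begin{proof}[\textbf{\textit{Proof of Theorem 4}}]
Write $\alpha=\alpha(G)$, and let $D$ be the set of faulty vertices. Call an edge \textit{intact} if neither of its endpoints is faulty. Call a bond \textit{weak} if at least an $\epsilon/2$ fraction of its edges are not intact. Let $w(F)$ be the order of a smaller side of the bond $F$, and set
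$$Z=\sum_{F\text{ weak}}w(F).$$
Let $\mathcal F_v$ be the set of bonds having an edge at the vertex $v$. By Theorem 3 and Lemma 4.2, $\mathcal F_v$ contains at most $\Delta M^k$ bonds of size $k$. By \eqref{small}, each of them has $w(F)\le M^k$.

If a bond $F$ of size $k$ is weak, then at least $\frac{\epsilon k}{2\Delta}$ of its at most $2k$ endpoints are faulty. Let $p_F$ be the probability that $F$ is weak, and put $\beta=\frac{\epsilon^2}{128\Delta}$. By our assumption on $p$,
$$p_F\le\left(4p^{\epsilon/(2\Delta)}\right)^k\le\left(\frac{\beta}{M^2}\right)^{2k}.$$
Therefore, for every vertex $v$,
$$\sum_{F\in\mathcal F_v}w(F)\sqrt{p_F}\le\Delta\sum_{k\ge1}\beta^k\le2\Delta\beta=\frac{\epsilon^2}{64}.$$
In particular, $\mathbb EZ\le\epsilon^2N/64$. Two bonds with no common endpoint are weak independently, and any two bonds $F,F'$ are both weak with probability at most $\sqrt{p_Fp_{F'}}$. Hence
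$$\operatorname{Var}Z\le\sum_v\Big(\sum_{F\in\mathcal F_v}w(F)\sqrt{p_F}\Big)^2\le\left(\frac{\epsilon^2}{64}\right)^2N.$$
We also have $\mathbb E|D|\le\epsilon N/4$ and $\operatorname{Var}|D|\le pN\le\epsilon^2N/16$. By Chebyshev's inequality, with probability at least $1-2/N$,
\begin{equation}\label{good}
Z\le\frac{\epsilon^2N}{32}\qquad\text{and}\qquad|D|\le\frac{\epsilon N}{2}.
\end{equation}
From now on we assume \eqref{good}.

Call a set $S\subseteq V\setminus D$ \textit{poor} if $|S|\le\left(\frac12+\frac\epsilon{16}\right)N$ and $\partial S$ contains at most $(1-\epsilon)\alpha|S|$ intact edges. We claim that every poor set has at most $\epsilon N/16$ vertices.

Write $\partial S$ as a disjoint union of bonds $F_1,\ldots,F_j$, and let $U_i$ be a smaller side of $F_i$. Then $U_1\triangle\cdots\triangle U_j$ has boundary $\partial S$, so it equals $S$ or $V\setminus S$. The weak bonds contribute at most $Z$ to $\sum_i|U_i|$. If $F_i$ is not weak, then it has at least $(1-\epsilon/2)|F_i|\ge(1-\epsilon/2)\alpha|U_i|$ intact edges. It follows that
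\begin{equation}\label{cover}
\min\{|S|,N-|S|\}\le\sum_i|U_i|\le Z+\frac{1-\epsilon}{1-\epsilon/2}|S|\le\frac{\epsilon^2N}{32}+\left(1-\frac\epsilon2\right)|S|.
\end{equation}
If $|S|>N/2$, then \eqref{cover} gives
$$\left(1-\frac{\epsilon^2}{32}\right)N\le\left(2-\frac\epsilon2\right)\left(\frac12+\frac\epsilon{16}\right)N\le\left(1-\frac\epsilon8\right)N,$$
which is false. So $|S|\le N/2$, and \eqref{cover} gives $|S|\le\epsilon N/16$, as claimed.

The empty set is poor. Let $S$ be a largest poor set, and let $H=G[V\setminus(D\cup S)]$. By \eqref{good} and the claim, $|V(H)|\ge(1-\epsilon)N$. Suppose that a non-empty set $T\subseteq V(H)$ with $|T|\le|V(H)|/2$ sends at most $(1-\epsilon)\alpha|T|$ edges to the rest of $H$. Every intact edge leaving $S\cup T$ is either one of these edges or an intact edge leaving $S$. Moreover, $|S\cup T|\le\epsilon N/16+N/2$. So $S\cup T$ is poor, contradicting the choice of $S$. Hence $\alpha(H)\ge(1-\epsilon)\alpha$.
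\end{proof}

\begin{proof}[\textbf{\textit{Proof of Theorem 5}}]
A hypercubic network has $\Delta\le4$. By Theorem 1 it has $\sigma\le2508$, and by Lemma 3.2 it satisfies \eqref{small} with an absolute constant $L$. Thus the parameter $M$ in Theorem 4 is bounded by an absolute constant, and the fault probability allowed there is bounded from below by a positive function of $\epsilon$ alone.
\end{proof}

\end{document}
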